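# Pressureless viscous flows in the plane: large finite-energy data, an almost optimal viscosity threshold, and blow-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global existence and uniqueness for the two-dimensional pressureless Navier–Stokes system with large data. The initial density is any function bounded above and away from zero. The initial velocity is any $L^2$ field whose momentum has a bounded potential. The required bulk viscosity is linear in the initial energy, up to a logarithmic factor; the previous threshold was doubly exponential. For solutions of this type, we show that the condition on the potential is necessary and that the threshold is optimal up to the logarithm. We also prove finite-time blow-up from large smooth data with constant density, in dimensions two and three.

## 1. Introduction

We consider
$$
\rho_t+\operatorname{div}(\rho u)=0,\qquad (\rho u)_t+\operatorname{div}(\rho u\otimes u)=\mathcal Lu:=\mu\Delta u+(\nu-\mu)\nabla\operatorname{div}u, \tag{1}
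$$
with $\nu\ge\mu>0$. The domain is $\mathbb R^2$, except in Theorem 3. We write $\|\cdot\|_p$ for the $L^p$ norm, $\dot f=D_tf=f_t+u\cdot\nabla f$, $\mathcal Q=\nabla\Delta^{-1}\operatorname{div}$ and $\mathcal P=I-\mathcal Q$.

### Known results

For large velocities, the best result we know of is that of Danchin, Mucha and Tolksdorf [DMT, Theorem 3.1]. Take $\mu=1$. They obtain a unique global solution, with $\nabla u\in L^1(\mathbb R_+;L^\infty)$, if $\|\rho_0-1\|_\infty\le c$ and, for some $M\ge1$,
$$
C\Big(\|\mathcal Pu_0\|_{\dot B^{1/2}_{4/3,1}}+\nu^{1/4}\|\mathcal Qu_0\|_{\dot B^{1/2}_{4/3,1}}\Big)e^{C\|u_0\|_2^2}\le M,\qquad \nu\ge CM^{1/2}e^{CM^4}.
$$
Thus the density is almost constant, $\mathcal Qu_0$ is small, and $\nu$ is doubly exponential in the energy.

Large density variations have since been treated for *small* velocities by H. Xu [X] and by Danchin [D]. The planar result of [D] requires $u_0$ to be small in the Lorentz space $L^{2,1}$. Recall that $\dot B^{1/2}_{4/3,1}\subset L^{2,1}\subsetneq L^2$. For small data in three dimensions, see [WWX] and, with vacuum, [XZ].

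For the system *with pressure* and $H^1$ velocities, large bulk viscosity is treated in [DM, LX]. Bulk viscosities growing almost linearly or linearly with the density are treated in [FJLL, LLY].

### New results

Throughout, the data satisfy
$$
0<\rho_*\le\rho_0\le\rho^*<\infty,\qquad u_0\in L^2(\mathbb R^2).
$$
Put $E=\int\rho_0|u_0|^2$ and $\mathcal D(v)=\mu\|\nabla v\|_2^2+(\nu-\mu)\|\operatorname{div}v\|_2^2$. Define the *momentum potential* $\psi_0$, up to a constant, by
$$
\nabla\psi_0=\mathcal Q(\rho_0u_0),
$$
and let $\operatorname{osc}\psi_0=\operatorname{ess\,sup}\psi_0-\operatorname{ess\,inf}\psi_0$.

A *weak solution* is a distributional solution of (1), with initial values $(\rho_0,\rho_0u_0)$, that has the following properties on bounded time intervals: $\rho$ is bounded above and away from zero, $u\in L^\infty_tL^2\cap L^2_tH^1$, and
$$
\int\rho|u|^2(t)+2\int_0^t\mathcal D(u)\le E\quad\text{for a.e. }t. \tag{2}
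$$
We use the representatives of $\rho$ and $\rho u$ that are weakly continuous in time. A weak solution is *regular* if $\rho\dot u=\mathcal Lu$ and, on its whole time interval,
$$
\sup_t\big(t\|\nabla u\|_2^2+t^2\|\dot u\|_2^2\big)+\int\big(t\|\dot u\|_2^2+t^2\|\nabla\dot u\|_2^2\big)\,dt<\infty. \tag{3}
$$

**Theorem 1.** *There is an absolute constant $c>0$ with the following property. Assume $\psi_0\in L^\infty$, and set*
$$
b=\nu^{-1}\operatorname{osc}\psi_0,\qquad \bar\rho=2e^{b}\rho^*,\qquad \underline\rho=\tfrac12e^{-b}\rho_* .
$$
*If*
$$
\frac{\bar\rho E}{\mu\nu}\,\log^2\Big(\frac{\nu\bar\rho}{\mu\underline\rho}\Big)\le c, \tag{4}
$$
*then (1) has a global regular solution with $\underline\rho\le\rho\le\bar\rho$. It is unique among all weak solutions. If moreover $u_0\in L^{2,1}$, then $\nabla u\in L^1(\mathbb R_+;L^\infty)$.*

In terms of the Reynolds number $R=\sqrt{\rho^*E}/\mu$, condition (4) holds whenever
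$$
\nu\ge\max\Big\{\mu,\ \operatorname{osc}\psi_0,\ C\mu R^2\log^2\big(2+R+\rho^*/\rho_*\big)\Big\}, \tag{5}
$$
with $C$ absolute. Indeed, $b\le1$ in that case, and $x^{-1}\log^2(ax)$ decreases for $ax\ge e^2$.

Since $x/|x|^2\in L^{2,\infty}$, we have
$$
\operatorname{osc}\psi_0\le C\|\rho_0u_0\|_{L^{2,1}}. \tag{6}
$$
So, on $\mathbb R^2$ with $\nu\ge\mu$ and up to the values of the constants, Theorem 1 contains the existence, uniqueness and Lipschitz conclusions of both [DMT, Theorem 3.1] and [D]. It needs no smallness of $u_0$, of $\mathcal Qu_0$, or of the density variation. It also covers data outside $L^{2,1}$, for instance every $u_0\in L^2$ with $\operatorname{div}(\rho_0u_0)=0$.

**Theorem 2 (optimality).**

*(a) If (1) has a global regular solution with $\rho,1/\rho\in L^\infty(\mathbb R_+\times\mathbb R^2)$, then $\psi_0\in L^\infty$.*

*(b) Fix $K>1$ and a nonzero function $0\le w_0\in C_c^\infty(1,2)$. Let $\rho_0=1$ and $u_0=Uw_0(|x|)x^\perp/|x|$ with $U>0$, so that $\psi_0=0$ and $E$ is a constant times $U^2$. There is $C=C(K,w_0)$ such that, if $\nu\ge C\mu$ and $E\ge C\mu\nu$, no global weak solution satisfies $K^{-1}\le\rho\le K$.*

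By (a), the conclusion of Theorem 1 holds for all large $\nu$ *if and only if* $\psi_0$ is bounded. By (b), condition (4) is sharp up to its logarithm. The last theorem shows that global existence itself fails for general data.

**Theorem 3 (blow-up).** *Let $d\in\{2,3\}$. Let $q_0\ge0$ be smooth, radial, nonzero and supported in the unit ball of $\mathbb R^d$. There is $C=C(q_0)$ such that, if $U\ge C\nu$, the smooth solution with data*
$$
\rho_0=1,\qquad u_0=-Uq_0(x)\,x
$$
*has lifespan $T^*\le C/U$. If $d=2$, then $\limsup_{t\uparrow T^*}\|\rho(t)\|_\infty=\infty$.*

We do not treat vacuum, and we do not know whether the logarithm in (4) can be removed. Theorem 2(b) concerns uniform density bounds. It leaves open global existence with large density variations when $\mu\nu\ll\rho^*E\ll\nu^2$.

### Method and credits

We use Hoff's estimates [H] and the commutator identity for $\nu\log\rho+\Delta^{-1}\operatorname{div}(\rho u)$ from [L, VK, De]. The main new step combines three things:

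- a solution-dependent time weight that absorbs the Gronwall exponentials;
- a Hardy inequality along particle paths;
- a commutator bound, in the spirit of Brezis and Gallouet [BG], in which all remaining losses appear under a logarithm.

The uniqueness proof adapts the negative-norm method developed for incompressible flows in [HSWZ, CDSV, S]; see [PV] for flows with pressure. The Lipschitz bound uses Danchin's dynamic interpolation [D].

## 2. Estimates for smooth solutions

We use the classical local theory of hyperbolic–parabolic systems [VH, K]. Let $d\in\{2,3\}$, $\inf\rho_0>0$, and $(\rho_0-\rho_\infty,u_0)\in H^\infty$ for a constant $\rho_\infty>0$. Then there is a unique maximal *smooth solution*, with $(\rho-\rho_\infty,u)\in C^\infty([0,T^*);H^\infty)$ and $\inf\rho(t)>0$. If $T^*<\infty$, then $\|(\rho-\rho_\infty,u)\|_{H^3}+\|1/\rho\|_\infty$ is unbounded. We denote the flow of $u$ by $X(t,y)$.

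In $\mathbb R^2$ we use Ladyzhenskaya's inequality and the Jacobian estimate [CLMS]:
$$
\|f\|_4^2\le C\|f\|_2\|\nabla f\|_2,\qquad \Big|\int f\det\nabla v\Big|\le C\|\nabla f\|_2\|\nabla v\|_2^2. \tag{7}
$$
If $f$ is bounded and $\Delta f=\operatorname{div}m$ with $m\in H^\infty$, integrating the heat kernel in time gives
$$
(f-e^{s\Delta}f)(x)=\frac1{2\pi}\int \frac{z\cdot m(x-z)}{|z|^2}\,e^{-|z|^2/4s}\,dz. \tag{8}
$$

The substitution $(\rho,u)(t,x)=(\bar\rho\tilde\rho,\mu\bar\rho^{-1}\tilde u)(\mu t/\bar\rho,x)$ replaces $(\mu,\nu,E,\psi_0)$ by $(1,\nu/\mu,\bar\rho E/\mu^2,\psi_0/\mu)$. Accordingly, the estimates of Sections 2 and 3 are stated for smooth planar solutions with
$$
\mu=1\le\nu,\qquad \rho\le1 .
$$
Constants are absolute unless stated otherwise. Put $\theta=\operatorname{div}u$, $\omega=\partial_1u_2-\partial_2u_1$, $F=\nu\theta$, and
$$
g=\|\nabla u\|_2,\qquad D=\mathcal D(u)=\nu\|\theta\|_2^2+\|\omega\|_2^2,\qquad A=\|\sqrt\rho\,\dot u\|_2,\qquad B=\|\nabla\dot u\|_2 .
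$$
Equality holds in (2). With $\nabla^\perp=(-\partial_2,\partial_1)$ we have $\rho\dot u=\nabla F+\nabla^\perp\omega$. Hence
$$
g^2\le D,\qquad \|F\|_2^2\le\nu D,\qquad \|\nabla^2u\|_2^2\le\|\nabla F\|_2^2+\|\nabla\omega\|_2^2\le A^2. \tag{9}
$$

**Lemma 4.** *There is an absolute constant $C_0$ such that*
$$
D'+A^2\le C_0g^2D,\qquad (A^2)'+B^2\le C_0\nu^2g^2A^2 .
$$
*In particular, $tD(t)\le Ee^{C_0E}$.*

*Proof.* Test the momentum equation with $\dot u$, using
$$
\operatorname{div}\dot u=\dot\theta+\theta^2-2\det\nabla u,\qquad \operatorname{curl}\dot u=\dot\omega+\theta\omega .
$$
This gives
$$
\tfrac12D'+A^2=2\int F\det\nabla u-\tfrac12\int\theta(\nu\theta^2+\omega^2).
$$
By (7) and (9), the right side is at most $Cg^2(\|\nabla F\|_2+\|\nabla\omega\|_2)\le Cg^2A$. The first inequality follows. Gronwall's lemma and (2) then bound $tD$.

Next, let $v$ be any smooth solution of $\rho\dot v=\mathcal Lv$. Write $(\mathcal Lv)_i=\partial_jS_{ij}$, where $S_{ij}=\partial_jv_i+(\nu-1)\delta_{ij}\operatorname{div}v$. Applying $\partial_t+\operatorname{div}(u\,\cdot)$ gives
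$$
\rho D_t\dot v_i=\partial_j(\dot S_{ij}+\theta S_{ij}-S_{ik}\partial_ku_j).
$$
Since $D_t\partial_jv=\partial_j\dot v-\partial_ju\cdot\nabla v$, this reads
$$
\rho D_t\dot v=\mathcal L\dot v+\operatorname{div}Z,\qquad |Z|\le C\nu|\nabla u||\nabla v|. \tag{10}
$$
Take $v=u$ and test with $\dot u$. We obtain $(A^2)'+B^2\le C\nu^2\|\nabla u\|_4^4\le C\nu^2g^2A^2$. ∎

**Lemma 5.** *If a smooth planar solution has $T^*<\infty$, then its density is unbounded on $[0,T^*)\times\mathbb R^2$.*

*Proof.* Suppose not, and normalize so that $\rho\le1$. In this proof all time norms are over $(0,T^*)$, and constants may depend on the solution. Lemma 4 gives $D,A\in L^\infty$ and $B\in L^2$.

*Lower bound for $\rho$.* Let $\Omega$ be the unit disc centred at $x$, let $m=\int_\Omega\rho$, and let $a$ be the mean of $\dot u$ on $\Omega$. Then $\|\dot u-a\|_{L^4(\Omega)}\le CB$, so $|a|\sqrt m\le A+CB$. Splitting at $|x-y|=\sqrt m$ gives $\int_\Omega\rho(y)|x-y|^{-1}dy\le C\sqrt m$. Therefore
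$$
\int_\Omega\frac{\rho|\dot u|(y)}{|x-y|}\,dy\le C(A+B).
$$
Apply (8) with $s=1$ to $\Delta F=\operatorname{div}(\rho\dot u)$. We get $\|F\|_\infty\le C(\|F\|_2+A+B)\in L^1_t$. Since $\nu D_t\log\rho=-F$, the density is bounded below.

*Higher norms.* Now $\dot u\in L^\infty_tL^2\cap L^2_tH^1$. Hence $u\in L^\infty_tH^2\cap L^2_tW^{2,4}$ and $u_t\in L^\infty_tL^2$. Differentiating the continuity equation gives $\nabla\rho\in L^\infty_t(L^2\cap L^4)$. Then $\mathcal Lu=\rho\dot u\in L^2_tH^1$, so $u\in L^2_tH^3$, and in turn $\rho-\rho_\infty\in L^\infty_tH^2$.

Apply $\nabla^2$ to $\rho u_t-\mathcal Lu=-\rho u\cdot\nabla u$ and test with $\nabla^2u_t$. For every $\delta>0$,
$$
\|[\nabla^2,\rho]u_t\|_2\le C(\|u_t\|_\infty+\|\nabla u_t\|_4)\le\delta\|\nabla^2u_t\|_2+C_\delta,\qquad \|\rho u\cdot\nabla u\|_{H^2}\le C\|u\|_{H^3}.
$$
Thus $u\in L^\infty_tH^3$ and $u_t\in L^2_tH^2$. The equations now give $u\in L^2_tH^4$ and $\rho-\rho_\infty\in L^\infty_tH^3$. This contradicts $T^*<\infty$. ∎

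## 3. The density along particle paths

In this section we also assume $\rho\ge\kappa^{-1}$ on $[0,T]$, where $\kappa\ge4$.

### An adapted time weight

Put $\gamma=C_0\nu^2g^2$, so that $\int_0^T\gamma\le C_0\nu^2E$. Define
$$
\tau(t)=\int_0^t\exp\Big(-\int_s^t\gamma\Big)\,ds .
$$
Then $\tau'=1-\gamma\tau$ and $te^{-C_0\nu^2E}\le\tau\le t$. By Lemma 4,
$$
(\tau D)'+\tau A^2\le D,\qquad (\tau^2A^2)'+\tau^2B^2\le2\tau A^2 .
$$
Consequently
$$
\tau D+\int_0^t\tau A^2\le \frac E2,\qquad \tau^2A^2+\int_0^t\tau^2B^2\le E. \tag{11}
$$

**Lemma 6.** *The function $h^2=\tau^{-1/2}\|u\|_4^2+\tau^{1/2}\|\nabla u\|_4^2$ satisfies*
$$
\int_0^Th^2\,dt\le C\kappa(1+\nu^2E)E .
$$

*Proof.* By (2), (7), (9) and (11),
$$
\int_0^T\tau^{1/2}\|\nabla u\|_4^2\le CE,\qquad \sup_t\tau^{1/2}\|u\|_4^2+\int_0^T\tau^{3/2}\|\dot u\|_4^2\le C\sqrt\kappa\,E .
$$
Let $n(t)=(\int\rho|u|^4)^{1/4}$. This is the norm of $u(t,X(t,\cdot))$ in the fixed space $L^4(\rho_0\,dy)$. Hence $|n'|\le\|\dot u\|_4$. Also $n\le\|u\|_4\le\kappa^{1/4}n$.

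Since $\tau'=1-\gamma\tau$,
$$
\tau^{-1/2}n^2=2(\tau^{1/2}n^2)'+\gamma\tau^{1/2}n^2-4\tau^{1/2}nn' .
$$
The last term is at most $\frac12\tau^{-1/2}n^2+8\tau^{3/2}\|\dot u\|_4^2$. Integration gives $\int_0^T\tau^{-1/2}n^2\le C\sqrt\kappa(1+\nu^2E)E$, and the lemma follows. ∎

### A commutator bound

**Lemma 7.** *Let $v\in H^1\cap W^{1,4}(\mathbb R^2)$, let $\ell>0$, and let $N\ge1$ be an integer. For every $x$,*
$$
\int\frac{|v(x)-v(y)|\,|v(y)|}{|x-y|^2}\,dy\le CN^2\|\nabla v\|_2^2+CN2^{-N}\big(\ell^{-1}\|v\|_4^2+\ell\|\nabla v\|_4^2\big).
$$

*Proof.* By translation and dilation, take $x=0$ and $\ell=1$. Put $G=\|\nabla v\|_2$ and $H=\|v\|_4+\|\nabla v\|_4$.

On the annulus $\Omega_j=\{2^j\le|y|<2^{j+1}\}$, let $v_j$ be the mean of $v$. Let $a_j$ and $b_j$ be the root mean squares of $|v-v(0)|$ and $|v|$ there. The integral is at most $C\sum_{j\in\mathbb Z}a_jb_j$. The inequalities of Morrey and Hölder give
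$$
a_j\le C2^{j/2}H,\qquad b_j\le C2^{-j/2}H. \tag{12}
$$

By Poincaré's inequality, $a_j=|v_j-v(0)|+O(G)$, $b_j=|v_j|+O(G)$, and
$$
|v_{j+1}-v_j|\le C\|\nabla v\|_{L^2(\Omega_j\cup\Omega_{j+1})}.
$$
Summing and using Cauchy–Schwarz, we obtain
$$
|a_j-a_k|+|b_j-b_k|\le CG\,|j-k|^{1/2}. \tag{13}
$$

Let $Q=\sqrt N\,G+2^{-N/2}H$. For $|j|\le N$, compare $a_j$ with $a_{-N}$ and $b_j$ with $b_N$. This gives $a_j,b_j\le CQ$. For $|j|=N+i$ with $i\ge1$, one factor is at most $C2^{-i/2}Q$ by (12), and the other is at most $C\sqrt i\,Q$ by (13). Hence $\sum_j a_jb_j\le CNQ^2$, which is the claim. ∎

### The key estimate

**Proposition 8.** *Assume $\psi_0\in L^\infty$ and $E\le\nu$, and put $\Lambda=\log(\kappa\nu)$. For all $t\le T$ and $y\in\mathbb R^2$,*
$$
\Big|\nu\log\frac{\rho(t,X(t,y))}{\rho_0(y)}-\psi_0(y)+(e^{\nu t\Delta}\psi_0)(X(t,y))\Big|\le C\big(\sqrt{E\Lambda}+E\Lambda^2\big).
$$

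*Proof.* Let $\mathcal R_{ij}=\partial_i\partial_j\Delta^{-1}$ and define
$$
\psi(t)=\psi_0+\int_0^t\big(F-\mathcal R_{ij}(\rho u_iu_j)\big)\,dt'. \tag{14}
$$
Applying $\mathcal Q$ to the momentum equation shows that $\nabla\psi=\mathcal Q(\rho u)$. Since $\nu D_t\log\rho=-F$, we get
$$
D_t(\nu\log\rho+\psi)=\mathcal K:=u_i\mathcal R_{ij}(\rho u_j)-\mathcal R_{ij}(\rho u_iu_j). \tag{15}
$$
It therefore suffices to bound $\int_0^T\|\mathcal K\|_\infty$ and $\|\psi(t)-e^{\nu t\Delta}\psi_0\|_\infty$.

*The commutator.* The operator $\mathcal R_{ij}$ is a multiple of the identity plus a singular integral with kernel $O(|z|^{-2})$. The identity part cancels in $\mathcal K$. As $\rho\le1$, $|\mathcal K(x)|$ is at most a constant times the integral in Lemma 7 with $v=u(t)$.

Take $\ell=\sqrt{\tau(t)}$, and choose $N\le C\Lambda$ with $2^N\ge\kappa(1+\nu^3)$. By (2) and Lemma 6,
$$
\int_0^T\|\mathcal K\|_\infty\,dt\le CN^2E+CN2^{-N}\kappa(1+\nu^2E)E\le CE\Lambda^2 .
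$$

*Low frequencies of $\psi$.* Put $s=\nu t$. We have $\|e^{s\Delta}f\|_\infty\le Cs^{-1/2}\|f\|_2$ and $\|e^{s\Delta}\mathcal R_{ij}f\|_\infty\le Cs^{-1}\|f\|_1$. Also $\int_0^t\|F\|_2\le\sqrt{sE}$ by (9). So (14) gives
$$
\|e^{s\Delta}(\psi(t)-\psi_0)\|_\infty\le C(\sqrt E+E/\nu).
$$

*High frequencies of $\psi$.* Apply (8) with $m=\rho u$, and split the integral at $|z|=\delta\sqrt s$, where $0<\delta\le1$. Hölder's inequality gives
$$
\|\psi(t)-e^{s\Delta}\psi(t)\|_\infty\le C\delta^{1/2}s^{1/4}\|u\|_4+C\sqrt{E\log(e/\delta)} .
$$
By (7) and Lemma 4, $s\|u\|_4^4\le C\kappa\nu E^2e^{C_0E}$. With $\delta=(\kappa\nu e^{C_0E})^{-1/2}$, the right side above is at most $C\sqrt{E(\Lambda+E)}$.

Since $\Lambda\ge1$, these three bounds prove the proposition. ∎

## 4. Uniqueness

In this section constants may depend on the solutions. For a regular solution, ellipticity gives $\|\nabla^2u\|_p\le C\|\dot u\|_p$ for $p=2,4$. Combine this with (3), (7) and $\|\nabla u\|_\infty\le C\|\nabla u\|_2^{1/3}\|\nabla^2u\|_4^{2/3}$. We obtain
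$$
t^{3/4}\dot u\in L^2_tL^4,\qquad t\dot u\in L^4_tL^4,\qquad t^{1/2}\nabla u\in L^2_tL^\infty. \tag{16}
$$
These norms are controlled by $E$, the quantity (3), the viscosities and the density bounds.

Away from $t=0$ we have $u\in L^\infty_tH^2$ and $u_t\in L^\infty_tL^2$. Moreover $u(t)\to u_0$ in $L^2$ as $t\to0$. To see this, expand $\int\rho|u-u_0|^2$ and use (2) and the weak continuity of $\rho$ and $\rho u$.

**Proposition 9.** *A regular solution $(\rho,u)$ on $[0,T]$ coincides with every weak solution $(\rho_1,u_1)$ that has the same data.*

*Proof.* Put $\sigma=\rho_1-\rho$ and $w=u_1-u$. Both velocities belong to $L^4_tL^4$. Define
$$
\|\sigma\|_*=\sup\Big\{\int\sigma\varphi:\ \varphi\in C_c^\infty,\ \|\nabla\varphi\|_{4/3}\le1\Big\}.
$$

*Step 1: the densities.* We have $\sigma_t=-\operatorname{div}(\sigma u+\rho_1w)$, so $\|\sigma(s)\|_*\le Cs^{3/4}$.

Fix $t>0$ and $\varphi$ as above. Solve $\phi_s+u\cdot\nabla\phi=0$ on $(0,t]$ with $\phi(t)=\varphi$. By (16), $\int_s^t\|\nabla u\|_\infty\le C\sqrt{\log(t/s)}$. Hence
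$$
\|\nabla\phi(s)\|_{4/3}\le e^{C\sqrt{\log(t/s)}}\le C(t/s)^{1/4}.
$$
On $[s,t]$ the function $\phi$ is Lipschitz and compactly supported, so
$$
\int\sigma(t)\varphi=\int\sigma(s)\phi(s)+\int_s^t\!\!\int\rho_1w\cdot\nabla\phi .
$$
The first term on the right is $O(s^{1/2})$. Letting $s\to0$ gives
$$
t^{-1}\|\sigma(t)\|_*\le C\int_0^1\lambda^{-1/4}\|w(\lambda t)\|_4\,d\lambda .
$$
By Minkowski's inequality, for every $t_1\le T$,
$$
\big\|\,t^{-1}\|\sigma\|_*\big\|_{L^4(0,t_1)}\le C\|w\|_{L^4(0,t_1;L^4)}. \tag{17}
$$

*Step 2: relative energy.* On $[s,t]$ with $s>0$, test the momentum equation for $(\rho_1,u_1)$ with $u$, and its continuity equation with $|u|^2/2$. The regularity noted above justifies both tests. Let $P=\int\rho_1(\frac12|u|^2-u_1\cdot u)$, and let $\mathcal D(\cdot,\cdot)$ be the bilinear form of $\mathcal D$. Then
$$
P(t)-P(s)=\int_s^t\Big(\mathcal D(u_1,u)-\int\rho_1w\cdot(\dot u+w\cdot\nabla u)\Big).
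$$
We also have $\int\rho\dot u\cdot w=-\mathcal D(u,w)$, and $P(s)\to-E/2$ as $s\to0$. Adding one half of (2) for $u_1$, we obtain for a.e. $t$
$$
\tfrac12\int\rho_1|w|^2(t)+\int_0^t\mathcal D(w)\le\int_0^t\Big(C\|\nabla u\|_2\|w\|_4^2+\Big|\int\sigma\,\dot u\cdot w\Big|\Big).
$$
Since $\dot u\cdot w\in L^1\cap W^{1,4/3}$, approximation by test functions gives
$$
\Big|\int\sigma\,\dot u\cdot w\Big|\le\|\sigma\|_*\big(\|\nabla\dot u\|_2\|w\|_4+\|\dot u\|_4\|\nabla w\|_2\big).
$$

*Step 3: conclusion.* Let $t_0\ge0$ be the largest time such that $w=0$ a.e. on $(0,t_0)$. By (17), $\sigma=0$ there too. Suppose $t_0<T$. For $t_1\in(t_0,T]$, put
$$
Y=\|w\|_{L^\infty(0,t_1;L^2)}+\|\nabla w\|_{L^2(0,t_1;L^2)} .
$$
Then $\|w\|_{L^4(0,t_1;L^4)}\le CY$. Step 2, (17) and Hölder's inequality give
$$
Y^2\le CY^2\big(\|\nabla u\|_{L^2(t_0,t_1;L^2)}+\|t\nabla\dot u\|_{L^2(t_0,t_1;L^2)}+\|t\dot u\|_{L^4(t_0,t_1;L^4)}\big).
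$$
The bracket tends to zero as $t_1\downarrow t_0$. Hence $Y=0$ for some $t_1>t_0$, a contradiction. ∎

## 5. Proof of Theorem 1

Normalize $\mu=\bar\rho=1$ and put $\kappa=1/\underline\rho\ge4$. Condition (4) becomes $E\Lambda^2\le c\nu$.

### Existence and uniqueness

Let $\eta_n$ be standard mollifiers, and set
$$
\rho_0^n=\eta_n*\big(\rho_0\mathbf 1_{|x|<n}+\rho^*\mathbf 1_{|x|\ge n}\big),\qquad u_0^n=\frac{\eta_n*(\rho_0u_0)}{\rho_0^n}.
$$
These are smooth data, with $\rho_*\le\rho_0^n\le\rho^*$ and $\rho_0^n\to\rho_0$ a.e. Their potentials are $\psi_0^n=\eta_n*\psi_0$. Thus
$$
u_0^n\to u_0\ \text{ in }L^2,\qquad \limsup_n\operatorname{osc}\psi_0^n\le\operatorname{osc}\psi_0. \tag{18}
$$
In particular, their energies satisfy $E_n\Lambda^2\le2c\nu$ for large $n$.

Let $(\rho^n,u^n)$ be the corresponding smooth solutions. Take $c$ small and $n$ large. As long as $\underline\rho\le\rho^n\le\bar\rho$, Proposition 8 gives
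$$
\Big|\log\frac{\rho^n(t,X^n(t,y))}{\rho_0^n(y)}\Big|\le\frac{\operatorname{osc}\psi_0^n}{\nu}+C\sqrt c\le b+\frac12<b+\log2 .
$$
This strictly improves both density bounds. By continuity they hold throughout the lifespan, and by Lemma 5 the solutions are global. By (11) and the lower bound on $\tau$, they satisfy (3) on $\mathbb R_+$, uniformly in $n$.

For each $s>0$, the sequence $u^n$ is bounded in $L^\infty(s,\infty;H^2)$, and $u^n_t$ is bounded in $L^\infty(s,\infty;L^2)$. Along a subsequence, $u^n\to u$ in $C_{\rm loc}((0,\infty);H^1_{\rm loc})$ and $\rho^n\to\rho$ weakly-$*$ in $L^\infty$. The energy bound then gives $u^n\to u$ in $L^2_{\rm loc}([0,\infty)\times\mathbb R^2)$.

These convergences allow us to pass to the limit in the weak form of (1), including the initial data. The density bounds, (2) and (3) follow by lower semicontinuity. For $t>0$ we may test the continuity equation with $u\cdot\varphi$, where $\varphi\in C_c^\infty$. This converts the momentum equation into $\rho\dot u=\mathcal Lu$.

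So $(\rho,u)$ is a global regular solution. Uniqueness follows from Proposition 9.

### The Lipschitz bound

Let $u_0\in L^{2,1}$, and use instead $u_0^n=\eta_n*u_0$. Then $\rho_0^nu_0^n\to\rho_0u_0$ in $L^{2,1}$, so (18) still holds by (6). The construction above therefore applies, and by uniqueness it yields the same solution.

By Fatou's lemma, it suffices to prove
$$
\int_0^\infty\|\nabla u\|_\infty\,dt\le C\|u_0\|_{L^{2,1}} \tag{19}
$$
for the smooth approximations, with $C=C(\nu,\kappa)$. We drop the index $n$.

Let $v$ solve the linear parabolic system $\rho\dot v=\mathcal Lv$ with datum $v_0\in C_c^\infty$. Define $D_v,A_v,B_v$ as in Section 2, with $v,\dot v$ in place of $u,\dot u$. Test the system with $v$ and with $\dot v$, and test (10) with $\dot v$. Since $\int|\nabla u||\nabla v|^2\le CgD_v^{1/2}A_v$, we get
$$
\int_0^\infty D_v\le\|v_0\|_2^2,\qquad D_v'+A_v^2\le Cg^2D_v,\qquad (A_v^2)'+B_v^2\le C\|\nabla u\|_\infty^2D_v .
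$$
Multiply the last two inequalities by $t$ and $t^2$ respectively, and use (16). This gives $\sup_t tD_v+\int(tA_v^2+t^2B_v^2)\le C\|v_0\|_2^2$. Hence
$$
\int_0^\infty t^{3/2}\|\nabla^2v\|_4^2\,dt\le C\|v_0\|_2^2. \tag{20}
$$

For $p>2$, testing with $|v|^{p-2}v$ gives
$$
\frac1p\frac d{dt}\int\rho|v|^p+\big(1-C\nu(p-2)\big)\int|v|^{p-2}|\nabla v|^2\le0 .
$$
Fix $p>2$ so that the bracket is nonnegative. The same estimate holds backward in time for $\rho\dot z=-\mathcal Lz$, and $\int\rho v\cdot z$ is constant. By duality, $\|v(t)\|_q\le C\|v_0\|_q$ for both $q=p$ and $q=p'$.

The Gagliardo–Nirenberg inequality gives $\|\nabla v\|_\infty\le C\|v\|_q^a\|\nabla^2v\|_4^{1-a}$, with $a=q/(4+3q)$. Together with (20), this yields
$$
\int_T^{2T}\|\nabla v\|_\infty\,dt\le C\big(T^{\frac12-\frac1q}\|v_0\|_q\big)^a\|v_0\|_2^{1-a}\qquad (T>0).
$$
By density, this estimate extends to $v_0\in L^p\cap L^{p'}$.

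If $|v_0|\le\lambda\mathbf 1_S$ with $|S|=m$, the right side is at most $C\lambda\sqrt m\,(T/m)^{a(1/2-1/q)}$. Sum over dyadic $T$, taking $q=p$ for $T\le m$ and $q=p'$ for $T>m$. The result is
$$
\int_0^\infty\|\nabla v\|_\infty\,dt\le C\lambda\sqrt m .
$$
Finally, $u$ itself solves the linear system. Write $u_0=\sum_ku_0\mathbf 1_{S_k}$, where $S_k=\{2^k<|u_0|\le2^{k+1}\}$. Since $\sum_k2^k|S_k|^{1/2}\le C\|u_0\|_{L^{2,1}}$, superposition gives (19). ∎

## 6. Proof of Theorem 2

### Part (a)

Constants may depend on the solution. Fix $s>0$ and let $X$ be the flow starting at time $s$. By (16), it is bi-Lipschitz on bounded time intervals. The continuity equation gives $\rho(t,X)\det\nabla X=\rho(s,\cdot)$.

Define $\psi$ for $t\ge s$ as in (14), starting from a potential $\psi(s)$ of $\mathcal Q(\rho u)(s)$. Both $u$ and $\psi$ are locally $H^1$ in space-time. So the chain rule, and hence (15), holds along almost every trajectory.

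By (3) and (16), the proof of Lemma 6 applies on $[s,\infty)$ with $\tau=t$ and $\gamma=0$. Lemma 7 with $N=1$ then gives $\int_s^\infty\|\mathcal K\|_\infty\le C$, with $C$ independent of $s$. Since $\log\rho$ is bounded, (15) implies
$$
|\psi(s,y)-\psi(t,X(t,y))|\le C\qquad(t\ge s).
$$
This holds for a.e. $y$, and then for every $y$ by continuity.

By (2) and (3),
$$
\|u(t)\|_\infty\le C\|u\|_2^{1/2}\|\nabla^2u\|_2^{1/2}\le Ct^{-1/2},\qquad \|\nabla\psi(t)\|_4\le C\|u\|_4\le Ct^{-1/4}.
$$
Given $y$ and $y'$, take $t\ge\max(s,|y-y'|^2)$. Then $|X(t,y)-X(t,y')|\le C\sqrt t$. By Morrey's inequality, the values of $\psi(t)$ at these two points differ by at most $C$.

Hence $\operatorname{osc}\psi(s)\le C$, uniformly in $s$. As $s\to0$, $\nabla\psi(s)=\mathcal Q(\rho u)(s)$ converges weakly to $\nabla\psi_0$. Thus $\psi_0\in L^\infty$. ∎

### Part (b)

Scale so that $\mu=1$, and let constants depend on $K$ and $w_0$. Suppose a global weak solution with $K^{-1}\le\rho\le K$ exists. By Proposition 9 and Lemma 5, it is the smooth solution. By uniqueness it is rotationally symmetric:
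$$
u=v(t,r)\frac xr+w(t,r)\frac{x^\perp}r,\qquad r=|x| .
$$

Use the mass coordinate $m=\int_0^r\rho(t,s)\,s\,ds$, which is constant along trajectories. In the variables $(t,m)$ we have $r_t=v$, $(r^2)_m=2/\rho$ and $(\log\rho)_t=-\theta$. The momentum equations are
$$
v_t-\frac{w^2}r=\nu r\theta_m,\qquad w_t+\frac{vw}r=r\omega_m .
$$
Therefore
$$
(rw)_t=r^2\omega_m,\qquad \Big(\frac vr+\nu(\log\rho)_m\Big)_t=\frac{w^2-v^2}{r^2}. \tag{21}
$$

Fix $0\le\phi\in C_c^\infty(0,\infty)$ with $\phi=1$ on $[\frac12,2]$. On the support of $\phi(m)$, the density bounds give $C^{-1}\le r\le C$. By the first identity in (21) and an integration by parts,
$$
\Big|\frac d{dt}\int rw\phi\,dm\Big|\le C\|\omega\|_2 .
$$
The initial value of this integral is $c_1U$ with $c_1>0$. Also $\int_0^t\|\omega\|_2\le CU\sqrt t$ by (2). So the integral stays above $c_1U/2$ on an interval $[0,t_0]$ that is independent of $U$ and $\nu$. By Cauchy–Schwarz,
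$$
\int_0^{t_0}\!\!\int\frac{w^2}{r^2}\phi\,dm\,dt\ge c_2U^2 .
$$

On the other hand, $|v|=|r^{-1}\int_0^r\theta\,s\,ds|\le C\|\theta\|_2$. So (2) gives
$$
\int_0^{t_0}\!\!\int\frac{v^2}{r^2}\phi\,dm\,dt\le \frac{CU^2}{\nu}.
$$
Now integrate the second identity in (21) against $\phi$ over $[0,t_0]$. Since $v=\log\rho=0$ initially,
$$
c_2U^2-\frac{CU^2}\nu\le\int\Big(\frac vr\phi-\nu\phi'\log\rho\Big)dm\,\Big|_{t=t_0}\le C(U+\nu).
$$
For $\nu$ large, this forces $U^2\le C\nu$. This proves (b). ∎

## 7. Proof of Theorem 3

The substitution $(\rho,u)(t,x)=(\tilde\rho,U\tilde u)(Ut,x)$ divides both viscosities by $U$. So we take $U=1$. We must find $T$ and $\nu_0$, depending only on $q_0$, such that $T^*\le T$ whenever $\nu\le\nu_0$. Constants below depend only on $q_0$.

*Step 1: a Riccati equation.* By uniqueness, the smooth solution is equivariant under the orthogonal group. Hence $u=-qx$, where
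$$
q(t,x)=-\int_0^1(\operatorname{div}u)(t,sx)\,s^{d-1}ds
$$
is smooth, radial and tends to zero at infinity. As $u$ is a gradient, $\rho\dot u=\nu\Delta u$. This gives
$$
\rho(\dot q-q^2)=\nu\mathcal Mq,\qquad \rho D_t|u|^2\le\nu\Delta|u|^2,\qquad\text{where }\ \mathcal M=\Delta+\frac2r\partial_r. \tag{22}
$$
On radial functions, $\mathcal M$ is the Laplacian of $\mathbb R^{d+2}$. The maximum principle gives $q\ge0$ and $|u|\le\|u_0\|_\infty$. In particular, the flow always points inward.

*Step 2: little mass arrives from far away.* Let $\eta$ be smooth, radial and nondecreasing, with $\eta=0$ for $r\le1$ and $\eta=1$ for $r\ge2$. Since $u\cdot\nabla\eta\le0$, (22) gives
$$
\frac d{dt}\int\rho|u|^2\eta\le\nu\int|u|^2\Delta\eta\le C\nu .
$$
Hence $\int_{r\ge2}\rho|u|^2\le C\nu t$.

Let $\chi$ be smooth, radial and nonincreasing, with $\chi=1$ for $r\le2$ and $\chi=0$ for $r\ge3$. The localized mass $m(t)=\int\rho\chi^2$ satisfies
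$$
m'=2\int\rho\chi\,u\cdot\nabla\chi\le C\sqrt{\nu t\,m}.
$$
Thus
$$
m(t)\le C(1+\nu t^3). \tag{23}
$$

*Step 3: a concave first integral.* Set
$$
H=f(t,q),\qquad f(t,q)=\frac q{1+(1+t)q}.
$$
For $q\ge0$ we have $0\le f\le(1+t)^{-1}$, $f_t+q^2f_q=0$ and $f_{qq}\le0$. By (22),
$$
\rho\dot H=\nu f_q\,\mathcal Mq\ge\nu\mathcal MH .
$$
Since $u\cdot\nabla\chi^2\ge0$, it follows that $\frac d{dt}\int\rho H\chi^2\ge\nu\int\chi^2\mathcal MH$.

We have $\int\chi^2\Delta H=\int H\Delta\chi^2$. Because $d\ge2$, we may also integrate the singular term by parts:
$$
\int_0^\infty H_r\,\chi^2r^{d-2}\,dr=-\mathbf 1_{\{d=2\}}H(t,0)-\int_0^\infty H\,(\chi^2r^{d-2})'\,dr .
$$
Both expressions are bounded in absolute value by $C\|H\|_\infty$. Therefore
$$
\frac d{dt}\int\rho H\chi^2\ge-\frac{C\nu}{1+t}.
$$

*Step 4: conclusion.* Suppose $T<T^*$. Integrate over $[0,T]$, and use (23) together with $H\le(1+t)^{-1}$:
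$$
0<c_0:=\int\frac{q_0}{1+q_0}\,dx\le\frac{C(1+\nu T^3)}{1+T}+C\nu\log(1+T).
$$
Choose $T$ with $C/(1+T)<c_0/2$. The inequality then fails for all sufficiently small $\nu$, so $T^*\le T$ for those $\nu$. For $d=2$, Lemma 5 shows that the density becomes unbounded. ∎
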